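\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\alph*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\nabla_{\!\perp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the LAP and radiation conditions]{A short proof of the
limiting absorption principle and radiation conditions for long-range
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Larsen's theorems on Schr\"odinger operators with
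long-range potentials controlled by an integrable $o(r^{-1})$ function:
Rellich's theorem, resolvent and radiation condition bounds in Besov spaces, the
limiting absorption principle, and Sommerfeld uniqueness. The argument rests on
one differential identity for an energy on spheres. It uses neither unique
continuation nor compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the positive spectrum of the self-adjoint operator
\[
H=-\Delta+V,\qquad D(H)=H^2(\R^d),\qquad d\geq1.
\]
With
\[
t=|x|,\qquad r=(1+t^2)^{1/2},\qquad \omega=\nabla r=x/r,
\]
the hypotheses on the potential are as follows.

\begin{condition}\label{cond1}
One has $V=V^{sr}+V^{lr}$, with both terms real and bounded, and there is a
bounded function $W_0=W_0(r)\geq0$ for which:
\begin{enumerate}
\item $W_0\in L^1([1,\infty),dr)$, and $rW_0\to0$ at infinity;
\item $V^{lr}\in W^{1,1}_{loc}$, $V^{lr}\to0$ at infinity, and
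$\omega\cdot\nabla V^{lr}\leq W_0$;
\item $|V^{sr}|\leq W_0$.
\end{enumerate}
\end{condition}

\begin{condition}\label{cond2}
Condition~\ref{cond1} holds, and $|\nabla V^{lr}|\leq W_0$.
\end{condition}

Under these conditions Larsen \cite{Larsen} proved the limiting absorption
principle (LAP) in Besov spaces and characterized the limiting resolvents by
radiation conditions. Our aim is a simpler proof of all the theorems,
propositions and corollaries in \cite[Section~1.2]{Larsen}, under the same
hypotheses. For the classical theory, with stronger decay, see
\cite{Rellich,IkebeSaito,AgmonHormander}. Absence of positive eigenvalues and
smoothness bounds under Condition~\ref{cond2} are due to Vakulenko
\cite{Vakulenko} and Yafaev \cite[Chapter~11]{Yafaev}.

The proof in \cite{Larsen} follows the scheme of Ito and Skibsted
\cite{ItoSkibsted}. A long commutator computation shows that a generalized
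eigenfunction in $\B_0^*$ decays super-exponentially, and then that it has
compact support. Unique continuation now gives Rellich's theorem. A second
commutator estimate yields the resolvent bounds, by compactness and a
contradiction with Rellich's theorem, and a third yields the radiation bounds.

We replace the three commutator computations by one identity, proved by three
differentiations (Lemma~\ref{identity}). Inserting the real function
$\delta\max\{\log(T/r),0\}$ into it gives an estimate with no compact error term
(Lemma~\ref{carleman}), from which Rellich's theorem and the resolvent bounds
each follow in a few lines. Inserting the outgoing phase gives the radiation
bounds. Since the estimates are uniform in a free weight, Besov bounds and
smoothness bounds are obtained together. The modulus of continuity of the
resolvent comes from differentiating a Wronskian. No result of spectral or
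scattering theory is quoted in the proofs.

Several ingredients are borrowed. Energies on spheres go back to Kato
\cite{Kato} and Agmon \cite{Agmon}. Their use in global Carleman estimates is due
to Cardoso and Vodev \cite{CardosoVodev} and Datchev \cite{Datchev}; see
\cite{RodnianskiTao} for related effective bounds. Closest to
Lemma~\ref{carleman} are the estimates of Galkowski and Shapiro
\cite{GalkowskiShapiro} and Shapiro \cite{Shapiro}, which allow integrable decay
of the radial derivative of $V^{lr}$. They are semiclassical and lead to bounds
with weights $r^{-s}$, $s>1/2$. For a real radial phase our identity is theirs,
and a weight vanishing like $t^2$ handles dimension two as in
\cite{Obovu,Shapiro}. The factor $\exp(K\int W_0)$ comes from
\cite{Vakulenko,Yafaev,Larsen}, and Vakulenko already obtained the absence of
eigenvalues as a by-product of a strictly positive estimate.
Lemma~\ref{rad_lemma} is a polar form of the radiation estimates in
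\cite{ItoSkibsted,Larsen}, and uniqueness is proved by the classical flux
argument. What we add is the logarithmic phase, which needs no semiclassical
parameter, the uniformity in the weight, and the resulting short route through
the whole theory.

\subsection{Basic setting and notation}
Primes denote derivatives in $t$, and $\np=\nabla-(x/t)\partial_t$ is the
tangential gradient. Unlabelled norms and integrals refer to $L^2(\R^d)$ and
$\R^d$. Put $R(z)=(H-z)^{-1}$ and, for $I\subseteq(0,\infty)$,
\[
I_\pm=\{\lambda\pm i\eps\mid\lambda\in I,\ 0<\eps<1\}.
\]
Fix a smooth decreasing $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and let $\chi_n=\chi(r/2^n)$.

With $F_k=1_{\{2^{k-1}\leq r<2^k\}}$, the Besov space $\B$ and its dual $\B^*$
have the norms
\[
\norm{\psi}_\B=\sum_{k\geq1}2^{k/2}\norm{F_k\psi},\qquad
\norm{\phi}_{\B^*}=\sup_{k\geq1}2^{-k/2}\norm{F_k\phi}.
\]
The subspace $\B_0^*\subseteq\B^*$ is defined by $2^{-k/2}\norm{F_k\phi}\to0$.

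By a \emph{weight} we mean a measurable radial function $w\geq0$ with
\[
[w]:=\int_0^\infty w\,dt+\sup rw<\infty.
\]
Since $0\leq1-r'\leq r^{-2}$, every bounded $w\geq0$ in
$L^1(dr)\cap o(r^{-1})$ is a weight. We reserve the letter $W$ for the weight
\[
W=W_0+r^{-3}.
\]
Define
\[
\norm{\phi}_X=\sup_{[w]\leq1}\norm{w^{1/2}\phi},\qquad
\norm{\psi}_Y=\sup_{\norm{\phi}_X\leq1}\int|\psi\phi|\,dx.
\]
As $[2^{-k}F_k]\leq2$ and $w\leq[w]$, we have
\begin{equation}\label{X}
\norm{\phi}_{\B^*}\leq\sqrt2\,\norm{\phi}_X,\qquad
\norm{w^{1/2}\phi}\leq[w]^{1/2}\norm{\phi}_X,\qquad
\norm{\phi}_X\leq\norm{\phi},
\end{equation}
and therefore, by the Cauchy--Schwarz inequality,
\begin{equation}\label{Y}
\norm{\psi}_Y\leq\sqrt2\,\norm{\psi}_\B,\qquad
\norm{w^{1/2}\psi}_Y\leq[w]^{1/2}\norm{\psi},\qquad
\norm{\psi}\leq\norm{\psi}_Y.
\end{equation}

As in \cite{Larsen}, let $p=-i\nabla$ and
$A=-i(\omega\cdot\nabla+\frac12\Delta r)$. Here
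$\omega\cdot\nabla=(t/r)\partial_t$ and $\Delta r=(d-1)r^{-1}+r^{-3}$. For
$f\geq0$, the quadratic form built from the Hessian of $r$ is
\begin{equation}\label{hess}
\langle p^*f\nabla^2r\,p\rangle_\phi
=\int f\big(r^{-1}|\np\phi|^2+r^{-3}|\phi'|^2\big)\,dx.
\end{equation}

\subsection{Results}
\subsubsection{Rellich type theorem}

\begin{thm}\label{Rellich}
Assume Condition~\ref{cond1}, and let $\lambda>0$. The only solution
$\phi\in H^2_{loc}\cap\B_0^*$ of $(H-\lambda)\phi=0$ is $\phi=0$. In particular
$\lambda$ is not an eigenvalue.
\end{thm}

The proof also gives the extension \cite[Theorem~2.3]{Larsen}: if $W_0$ is not
assumed integrable, the conclusion holds for solutions in $H^2_{loc}$ with
\begin{equation}\label{Rellich2}
\phi\,\exp\Big(\big(1+\tfrac4\lambda\big)\int_1^rW_0(s)\,ds\Big)\in\B_0^*.
\end{equation}

\subsubsection{LAP bounds}

\begin{thm}\label{LAPbound}
Assume Condition~\ref{cond1}, and let $I\subseteq(0,\infty)$ be compact. There is
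a constant $C$ such that, for $z\in I_\pm$ and $\norm{\psi}_Y<\infty$,
\[
\norm{R(z)\psi}_X^2+\norm{pR(z)\psi}_X^2+\norm{AR(z)\psi}_X^2
+\langle p^*\nabla^2r\,p\rangle_{R(z)\psi}\leq C\norm{\psi}_Y^2.
\]
\end{thm}

Let $w_1,w_2$ be weights. By \eqref{X} we may replace $\norm{\cdot}_X$ by
$\norm{\cdot}_{\B^*}$ or by $\norm{w_1^{1/2}\,\cdot\,}$. By \eqref{Y} we may
replace $\norm{\psi}_Y$ by $\norm{\psi}_\B$ or, when $\psi=w_2^{1/2}\psi_0$, by
$\norm{\psi_0}$. These substitutions give
\cite[Theorem~1.4 and Proposition~1.5]{Larsen}.

\subsubsection{Limiting absorption principle and radiation conditions}
Extra decay is measured by functions $h=h(r)\in C^1([1,\infty))$ such that, for
some $\beta_0\in[0,1)$,
\begin{equation}\label{h}
h>0,\qquad 0\leq\frac{dh}{dr}\leq\beta_0\frac hr,\qquad
h^2W_0\in L^1(dr)\cap o(r^{-1}).
\end{equation}
Then $h$ increases and $r^{-\beta_0}h$ decreases, so $h^2W$ is a weight. We use
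the phase of \cite{Larsen}. Put
\[
E_1=\tfrac14\big((d-1)(d-3)r^{-2}+(4d-10)r^{-4}+7r^{-6}\big),
\]
and choose $r_\lambda\geq1$, decreasing in $\lambda>0$, with
$\lambda-V^{lr}-E_1>\lambda/2$ for $r\geq r_\lambda/2$. For $z=\lambda\pm i\eps$,
$\eps\geq0$, define, with the principal square root,
\[
a=a_z=\pm\big(1-\chi(2r/r_\lambda)\big)\sqrt{z-V^{lr}-E_1}.
\]

\begin{thm}\label{radbound}
Assume Condition~\ref{cond2}, let $I\subseteq(0,\infty)$ be compact, and let $h$
obey \eqref{h}. There is a constant $C$ such that, for $z\in I_\pm$ and
$\norm{h\psi}_Y<\infty$,
\[
\norm{h(A-a)R(z)\psi}_X^2+\langle p^*h^2\nabla^2r\,p\rangle_{R(z)\psi}
\leq C\norm{h\psi}_Y^2.
\]
\end{thm}

The same substitutions turn this into
\cite[Theorem~1.6 and Proposition~1.7]{Larsen}. The last two statements are
\cite[Corollaries~1.8 and~1.9]{Larsen}.

\begin{cor}\label{LAP}
In the setting of Theorem~\ref{radbound}, let $h^2w$ be a weight. For
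$z,\tilde z\in I_\pm$ with $0<|z-\tilde z|\leq1$,
\begin{equation}\label{modulus}
\norm{w^{1/2}(R(z)-R(\tilde z))w^{1/2}}_{L^2\to L^2}
\leq\frac{C}{h(|z-\tilde z|^{-1})}.
\end{equation}
For $\psi\in\B$ and $\lambda>0$, the weak-star limits
$R(\lambda\pm i0)\psi=\lim_{\eps\to0^+}R(\lambda\pm i\eps)\psi$ exist in $\B^*$.
With these boundary values, $z\mapsto R(z)\psi$ is locally uniformly weak-star
continuous on $\{\lambda\pm i\eps\mid\lambda>0,\ \eps\geq0\}$.
\end{cor}

\begin{cor}\label{Sommerfeld}
Assume Condition~\ref{cond2}. Let $\lambda>0$, let $h$ obey \eqref{h}, and let
$\psi\in h^{-1}\B$. Then $\phi=R(\lambda\pm i0)\psi$ is the unique function such
that
\begin{enumerate}
\item $\phi\in H^2_{loc}\cap h\B^*$ and $(H-\lambda)\phi=\psi$,
\item $(A-a_{\lambda\pm i0})\phi\in h^{-1}\B_0^*$.
\end{enumerate}
\end{cor}

\section{Rellich's theorem}

We first derive the identity on which the paper is based, and then the estimate
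that gives Theorems~\ref{Rellich} and~\ref{LAPbound}. Condition~\ref{cond1} is in
force. Given $\phi\in H^2_{loc}$ and $z=\lambda+i\eps$, we always write
\[
\psi=(H-z)\phi,\qquad \Phi=|\phi|+|\nabla\phi|.
\]

\subsection{The spherical energy}
Let $S$ be the unit sphere, with surface measure understood in $\int_S$. When
$d=1$ it consists of two points and all tangential terms are zero. In polar
coordinates $x=t\theta$ we have $\np=t^{-1}\nabla_\theta$, and we put
$\Delta_\perp=t^{-2}\Delta_\theta$ and
\[
u=t^{(d-1)/2}\phi,\qquad g=t^{(d-1)/2}\psi,\qquad
c_d=\tfrac14(d-1)(d-3)\geq-\tfrac14.
\]
Thus $|u|^2\,dt\,d\theta=|\phi|^2\,dx$ and
$u''=-\Delta_\perp u+(V+c_dt^{-2}-z)u-g$. For any complex Lipschitz function $b$,
set $v=u'+bu$. The equation becomes the system
\begin{equation}\label{system}
u'=v-bu,\qquad v'=bv-\Delta_\perp u+Qu-g,\qquad Q=V+c_dt^{-2}-z+b'-b^2.
\end{equation}
For a real function $q$ that is locally bounded and locally $W^{1,1}$ on
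$\R^d\setminus\{0\}$, define
\[
G(t)=\int_S\big(|v|^2+q|u|^2-|\np u|^2\big).
\]

\begin{lemma}\label{identity}
If $\phi\in C_c^\infty(\R^d)$, then $G$ has a locally absolutely continuous
representative on $(0,\infty)$, and
\begin{align*}
G'=\int_S\Big\{&2(\Re b)\big(|v|^2-q|u|^2+|\np u|^2\big)+q'|u|^2
+\frac2t|\np u|^2\\
&+2\Re\big[\bar v\big((Q+q)u-g\big)+u\,\np b\cdot\np\bar u\big]\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
The integrand of $G$ is locally $W^{1,1}$. By \eqref{system} and an integration
by parts on $S$,
\begin{align*}
\frac d{dt}\int_S|v|^2
&=2\Re\int_S\big\{b|v|^2+\np\bar v\cdot\np u+\bar v(Qu-g)\big\},\\
\frac d{dt}\int_Sq|u|^2
&=\int_S\big\{q'|u|^2+2q\Re(\bar vu-b|u|^2)\big\},\\
-\frac d{dt}\int_S|\np u|^2
&=\int_S\Big\{\frac2t|\np u|^2-2\Re\big(\np\bar u\cdot\np(v-bu)\big)\Big\}.
\end{align*}
In the sum, the terms containing $\np v$ cancel.
\end{proof}

We also need the usual energy inequality. For a real cut-off $\eta$, and for
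$\eta=1$ if $\phi\in H^2$, we have
$\norm{\nabla(\eta\phi)}^2=\norm{\phi\nabla\eta}^2
+\Re\int\eta^2\bar\phi\,(\psi+(z-V)\phi)\,dx$. Hence, for bounded $\lambda$,
\begin{equation}\label{energy}
\int\eta^2\Phi^2\,dx\leq
C\int\big\{(\eta^2+|\nabla\eta|^2)|\phi|^2+\eta^2|\psi\phi|\big\}\,dx.
\end{equation}

\subsection{Proof of Rellich's theorem}
The next lemma does not use the integrability of $W_0$.

\begin{lemma}\label{carleman}
Let $I\subseteq(0,\infty)$ be compact, $\lambda_0=\min I$ and $K=2+8/\lambda_0$.
For measurable radial $w$ with $0\leq w\leq1/r$, put
$\rho(t)=\exp\int_0^t(KW+w/2)$. There is a constant $C$, independent of $w$, such
that
\begin{equation}\label{main}
\int\rho\big\{(W+w)\Phi^2+r^{-1}|\np\phi|^2\big\}\,dx
\leq C\int\rho\,\big(|\psi|+|\eps\phi|\big)\Phi\,dx
\end{equation}
for all $\lambda\in I$, $\eps\in\R$ and compactly supported $\phi\in H^2$.
\end{lemma}

The idea is that a real $b$ adds $b^2$ to $\lambda$, which overcomes the potential
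on a bounded set, while the cost of switching $b$ off depends only on $tb'$. We
therefore keep $tb'$ small and let $b$ fall logarithmically.

\begin{proof}
By density we may take $\phi\in C_c^\infty$. Let $\delta=(\lambda_0/6)^{1/2}$ and
\[
b=\delta\max\{\log(T/r),0\},\qquad \sigma=2|V^{lr}|+rW+2(rW)^2.
\]
Note that $|b'|\leq\delta/t$. The function $\sigma$ is bounded and tends to $0$
at infinity, and $b\to\infty$ uniformly on bounded sets as $T\to\infty$. So we
can fix $T\geq2$ with
\begin{equation}\label{T}
\sigma\leq b^2+\lambda_0/2\ \text{ everywhere},\qquad
KW\leq1/(2t)\ \text{ for }t>T.
\end{equation}
Choose
\[
q=\lambda-V^{lr}+b^2-c_dt^{-2},\qquad
\mu=\begin{cases}2/t,&t<T,\\ KW+w/2,&t>T,\end{cases}
\]
and define $f$ by $f'=(2b+\mu)f$, $f(T)=1$. Uniformly in $w$, the function $f$ is
comparable to $t^2$ on $(0,T]$ and to $\rho$ on $[T,\infty)$, and $\rho$ is
comparable to $1$ on $[0,T+1]$.

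Since $Q+q=V^{sr}+b'-i\eps$, Lemma~\ref{identity} gives, after dropping the term
$4b|v|^2\geq0$,
\begin{equation}\label{fG}
(fG)'\geq f\int_S\Big\{P+\Big(\frac2t-\mu\Big)|\np u|^2
-2\big(|g|+|\eps u|\big)|v|\Big\},
\end{equation}
where
\begin{align*}
P&=\mu|v|^2+(q'+\mu q)|u|^2-2(W+|b'|)|uv|,\\
q'+\mu q&=\mu(\lambda-V^{lr}+b^2)-(V^{lr})'+2bb'
+c_dt^{-2}\Big(\frac2t-\mu\Big).
\end{align*}

For $t<T$ we have $\mu=2/t$ and $t(V^{lr})'\leq rW$. Using
$2\delta b\leq b^2+\delta^2$, $(rW+\delta)^2\leq2(rW)^2+2\delta^2$ and
\eqref{T}, we get
\begin{align*}
tP&\geq2|v|^2+\big(2\lambda_0-2|V^{lr}|+2b^2-rW-2\delta b\big)|u|^2
-2(rW+\delta)|uv|\\
&\geq|v|^2+(2\lambda_0+b^2-3\delta^2-\sigma)|u|^2
\geq|v|^2+\lambda_0|u|^2.
\end{align*}
For $t>T$ we have $b=0$, and \eqref{T} gives $|V^{lr}|\leq\lambda_0/4$ and
$KW\leq\mu\leq1/t$. Also $(V^{lr})'\leq2W_0$ and
$c_dt^{-2}(2/t-\mu)\geq-\frac12t^{-3}\geq-r^{-3}$. Hence
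\[
P\geq(\mu-W)|v|^2+\big(\tfrac34\lambda_0\mu-3W\big)|u|^2
\geq\tfrac12\mu|v|^2+\tfrac38\lambda_0\mu|u|^2.
\]

Now integrate \eqref{fG} over $(0,\infty)$. There are no boundary terms, because
$G$ vanishes for large $t$ and $G=O(1/t)$ as $t\to0$. Let $D$ be the integral on
the right of \eqref{main}. The formula
\begin{equation}\label{v}
t^{-(d-1)/2}v=\phi'+\Big(b+\frac{d-1}{2t}\Big)\phi
\end{equation}
shows that $f|v|\leq C\rho\,t^{(d-1)/2}\Phi$. Therefore
\begin{equation}\label{integrated}
\int_0^\infty\!\!\int_Sf\big\{\mu(|u|^2+|v|^2)
+1_{\{t>T\}}t^{-1}|\np u|^2\big\}\,dt\leq CD.
\end{equation}
For $t>T$ we have $W+w\leq2\mu\leq2/t$, so \eqref{v} and \eqref{integrated} bound
the part of the left side of \eqref{main} over $\{t>T\}$.

On $\{t<T\}$, \eqref{integrated} gives
$\int_0^T\!\int_St(|u|^2+|u'|^2)\,dt\leq CD$. An integration by parts removes the
factor $t$:
\[
T\int_0^T\!\!\int_S|u|^2\,dt
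=2\int_0^T\!\!\int_St\big\{|u|^2-(T-t)\Re(\bar uu')\big\}\,dt\leq CD.
\]
Together with the exterior bound this gives $\int_{t<T+1}|\phi|^2\,dx\leq CD$.
Then \eqref{energy} gives $\int_{t<T}\Phi^2\,dx\leq CD$, which completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rellich}]
Take $I=\{\lambda\}$, $\eps=0$ and $w=0$ in Lemma~\ref{carleman}. Then
$\rho^{1/2}\phi\in\B_0^*$. This holds under the hypotheses of the theorem because
$\rho$ is bounded, and under \eqref{Rellich2} because $K/2=1+4/\lambda$.

The function
$(H-\lambda)\chi_n\phi=-2\nabla\chi_n\cdot\nabla\phi-(\Delta\chi_n)\phi$ is
supported in $2^n\leq r\leq2^{n+1}$ and bounded by $C2^{-n}\Phi$. Since $rW$ is
bounded, $\rho$ changes by a bounded factor across each dyadic shell. Apply
\eqref{main} to $\chi_n\phi$, and then \eqref{energy} to $\phi$ with
$\eta=\chi_{n+1}-\chi_{n-1}$:
\[
\int\rho W|\chi_n\phi|^2\,dx
\leq C2^{-n}\int_{2^n\leq r\leq2^{n+1}}\rho\,\Phi^2\,dx
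\leq C2^{-n}\int_{2^{n-1}\leq r\leq2^{n+2}}\rho|\phi|^2\,dx.
\]
The right side tends to $0$ as $n\to\infty$. Since $W>0$, we get $\phi=0$.
\end{proof}

\section{LAP bounds}

It remains only to remove the term with $\eps$ from \eqref{main}.

\begin{proof}[Proof of Theorem~\ref{LAPbound}]
If $[w]\leq1$, then $w\leq1/r$ and $1\leq\rho\leq C$ uniformly in $w$. By density,
\eqref{main} then holds for all $\phi\in H^2$, in particular for
$\phi=R(z)\psi$. We have
$|\eps|\norm{\phi}^2=|\Im\int\bar\phi\psi\,dx|\leq\int|\psi\phi|\,dx$. As
$|\eps|<1$, \eqref{energy} with $\eta=1$ gives
$|\eps|\norm{\Phi}^2\leq C\int|\psi\phi|\,dx$. The right side of \eqref{main} is
thus at most $C\int|\psi|\Phi\,dx$. Taking the supremum over $w$, and using
\eqref{hess} and $W\geq r^{-3}$, we obtain
\[
\norm{\Phi}_X^2+\langle p^*\nabla^2r\,p\rangle_\phi
\leq C\norm{\psi}_Y\norm{\Phi}_X.
\]
Since $\norm{\Phi}_X\leq\norm{\Phi}<\infty$ and $|A\phi|\leq C\Phi$, the theorem
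follows.
\end{proof}

\section{Radiation condition and LAP}

We now assume Condition~\ref{cond2} and fix a compact set
$I\subseteq(0,\infty)$. Complex conjugation sends $R(z)$, $A$, $a_z$ to
$R(\bar z)$, $-A$, $-a_{\bar z}$, so it is enough to treat the upper sign.
Constants are uniform in $z\in I_+$.

\subsection{Radiation condition estimate}
Let $\lambda_0=\min I$ and $t_0=r_{\lambda_0}\geq1$. For $t\geq t_0$,
\begin{equation}\label{a}
a^2=z-V^{lr}-E_1,\qquad \Re a\geq(\lambda_0/2)^{1/2},\qquad \Im a\geq0,\qquad
|\nabla a|\leq CW.
\end{equation}
Fix a smooth increasing $\zeta(t)$ equal to $0$ for $t\leq t_0$ and to $1$ for
$t\geq t_0+1$. From now on we use \eqref{system} with
\[
b=-i\zeta a.
\]
For $t\geq t_0+1$ we have $Q=V^{sr}+b'+c_dt^{-2}-E_1$, and
$c_dt^{-2}-E_1=O(t^{-4})$. Since $W$ is bounded below on bounded sets,
\begin{equation}\label{b}
|b|\leq C,\qquad \Re b\geq0,\qquad |\nabla b|+|Q|\leq CW\qquad(t\geq1).
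\end{equation}
Put $y=1_{\{t\geq1\}}t^{-(d-1)/2}v$. Comparing \eqref{v} with the definition of
$A$, we find that on all of $\R^d$
\begin{equation}\label{y}
|y|\leq C\Phi,\qquad |y-i(A-a)\phi|\leq Cr^{-2}\Phi.
\end{equation}

\begin{lemma}\label{rad_lemma}
Let $\beta_0\in[0,1)$. There is a constant $C$ such that
\[
\int h^2\big(w|y|^2+r^{-1}|\np\phi|^2\big)\,dx
\leq C\int h^2\big(W\Phi^2+|\psi y|\big)\,dx
\]
whenever $\phi\in H^2$, $[w]\leq1$, and $h>0$ is a bounded radial Lipschitz
function with $0\leq h'\leq\beta_0h/t$.
\end{lemma}

\begin{proof}
By density we may take $\phi\in C_c^\infty$. Lemma~\ref{identity} with $q=0$ and
\eqref{b} give, for $t\geq1$,
\[
G'\geq\int_S\Big\{\frac2t|\np u|^2-CWt^{d-1}\Phi^2-2|gv|\Big\},\qquad
G=\int_S\big(|v|^2-|\np u|^2\big).
\]
Let $\kappa=1-\beta_0$ and $f=h^2\exp(\kappa\int_0^tw)$. Then
$h^2\leq f\leq eh^2$ and $\kappa wf\leq f'\leq(2-\kappa)f/t$. Since
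$0\leq\zeta'\leq CW$, it follows that
\[
(\zeta fG)'\geq\kappa\zeta f\int_S\big(w|v|^2+t^{-1}|\np u|^2\big)
-Cf\int_S\big(Wt^{d-1}\Phi^2+|gv|\big).
\]
Integration over $(1,\infty)$ produces no boundary terms and bounds the
contribution of $\{t\geq t_0+1\}$. On the remaining ball the integrand to be
estimated is at most $Ch^2W\Phi^2$.
\end{proof}

\subsection{Proof of radiation condition bounds}

\begin{proof}[Proof of Theorem~\ref{radbound}]
Let $\phi=R(z)\psi$. Theorem~\ref{LAPbound} and $h\geq h(1)>0$ give
$\norm{\Phi}_X\leq C\norm{h\psi}_Y$. As $h^2W$ is a weight,
$\int h^2W\Phi^2\,dx\leq C\norm{h\psi}_Y^2$. Apply Lemma~\ref{rad_lemma} to
$h_n=\min\{h,n\}$ and take the supremum over $w$:
\[
\norm{h_ny}_X^2+\norm{h_nr^{-1/2}\np\phi}^2
\leq C\norm{h\psi}_Y^2+C\norm{h\psi}_Y\norm{h_ny}_X.
\]
Here $\norm{h_ny}_X\leq n\norm{y}<\infty$, so the last term can be absorbed. By
monotone convergence,
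\begin{equation}\label{hy}
\norm{hy}_X+\norm{hr^{-1/2}\np\phi}\leq C\norm{h\psi}_Y.
\end{equation}
The theorem follows from \eqref{y} and \eqref{hess}, because $hr^{-2}$ is bounded
and $h^2r^{-3}\leq h^2W$.
\end{proof}

\subsection{Proof of the LAP and corollaries}
We use the fact, observed in \cite{Larsen}, that $h$ can always be enlarged.

\begin{lemma}\label{enlarge}
If $h$ obeys \eqref{h} and $h\psi\in\B$, there is a function $h_0(r)\geq1$ tending
to infinity such that $hh_0$ obeys \eqref{h}, with a larger $\beta_0<1$, and
$hh_0\psi\in\B$.
\end{lemma}

\begin{proof}
Choose integers $0<n_1<n_2<\cdots$ with
\[
[1_{\{r\geq2^{n_j}\}}h^2W_0]+\norm{1_{\{r\geq2^{n_j}\}}h\psi}_\B\leq2^{-j},
\]
and put $h_0=1+\kappa\sum_j(1-\chi_{n_j})$ with $0<\kappa\leq1$. Then
$0\leq r\,dh_0/dr\leq C\kappa$, which gives the derivative condition for small
$\kappa$. The other conditions hold because $h_0\leq1+j$ for $r\leq2^{n_{j+1}}$
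and $\sum_j(1+j)^22^{-j}<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LAP}]
Put $L=|z-\tilde z|^{-1}\geq1$, and let $h(L)$ be the value of $h$ at $r=L$. We
shall prove
\begin{equation}\label{bilinear}
\Big|\int\tilde\psi\,(R(z)-R(\tilde z))\psi\,dx\Big|
\leq\frac C{h(L)}\norm{h\psi}_Y\norm{h\tilde\psi}_Y,
\end{equation}
which implies \eqref{modulus} by \eqref{Y}. Normalize
$\norm{h\psi}_Y=\norm{h\tilde\psi}_Y=1$. Let $\phi=R(z)\psi$ and
$\tilde\phi=R(\tilde z)\tilde\psi$, and mark the quantities belonging to
$\tilde\phi$ with a tilde. By Theorem~\ref{LAPbound} and \eqref{hy}, the functions
$\phi$, $\tilde\phi$, $hy$ and $h\tilde y$ have $X$-norm at most $C$. Since $H$ is
real and self-adjoint, the integral in \eqref{bilinear} equals
$N=\int(\phi\tilde\psi-\psi\tilde\phi)\,dx$.

Consider the Wronskian $J(t)=\int_S(v\tilde u-u\tilde v)$. By \eqref{system} and
the symmetry of $\Delta_\perp$,
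\[
J'=\int_S\big\{u\tilde g-g\tilde u+(b-\tilde b)(v\tilde u+u\tilde v)
+(Q-\tilde Q)u\tilde u\big\}.
\]
For $t\leq1$ we have $b=\tilde b=0$, so Green's formula on a small ball shows that
$J(0+)=0$. From \eqref{a},
\[
b-\tilde b=-i\zeta\,\frac{z-\tilde z}{a+\tilde a},\qquad
Q-\tilde Q=(b-\tilde b)'-(1-\zeta^2)(z-\tilde z).
\]
Hence $|b-\tilde b|\leq C/L$ and $|Q-\tilde Q|\leq CW/L$. Let
$m=|y\tilde\phi|+|\phi\tilde y|$, so that
$\int_L^{2L}|J|\,dt\leq\int_{t<2L}m\,dx$. Integrating $J'$ from $0$ to $s$ and
averaging over $s\in(L,2L)$, we get
\[
|N|\leq\int_{t>L}\big(|\phi\tilde\psi|+|\psi\tilde\phi|\big)\,dx
+\frac CL\int W|\phi\tilde\phi|\,dx+\frac CL\int_{t<2L}m\,dx.
\]
The first term is at most $C/h(L)$, and the second is at most $C/L\leq C/h(L)$.
For the third we use $w_L=L^{-1}(L/r)^{\beta_0}1_{\{t<2L\}}$. As $\beta_0<1$, we
have $[w_L]\leq C$ uniformly in $L$. For $t<2L$ we have $r\leq3L$, and so
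$h(L)\leq h(3L)\leq(3L/r)^{\beta_0}h(r)$. Therefore
\[
\frac1L\int_{t<2L}m\,dx\leq\frac3{h(L)}\int w_L\,hm\,dx\leq\frac C{h(L)},
\]
by the Cauchy--Schwarz inequality and \eqref{X}. This proves \eqref{bilinear}.

Lemma~\ref{enlarge}, applied to the constant function $1$, provides an
$h\to\infty$ obeying \eqref{h}. With this $h$, \eqref{bilinear} shows that
$z\mapsto\int\tilde\psi R(z)\psi\,dx$ is uniformly continuous on $I_+$ for
$\psi,\tilde\psi\in C_c^\infty$. Since $C_c^\infty$ is dense in $\B$ and
$R(z)\colon\B\to\B^*$ is uniformly bounded, the same holds for all
$\psi,\tilde\psi\in\B$. These functions thus extend continuously to the closure of
$I_+$, where they define bounded operators $\B\to\B^*$. As $I$ was arbitrary, the
remaining claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Sommerfeld}]
Let $\phi=R(\lambda+i0)\psi\in\B^*\subseteq h\B^*$. Passing to the limit in
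distributions gives $(H-\lambda)\phi=\psi$. Thus $\Delta\phi\in L^2_{loc}$, so
$\phi\in H^2_{loc}$ and a) holds. Take $h_0$ from Lemma~\ref{enlarge}. By
Theorem~\ref{radbound}, the functions
$(A-a_{\lambda+i\eps})R(\lambda+i\eps)\psi$ are bounded in $(hh_0)^{-1}\B^*$. They
converge to $(A-a_{\lambda+i0})\phi$ in distributions, since
$a_{\lambda+i\eps}\to a_{\lambda+i0}$ uniformly. The limit therefore lies in
$(hh_0)^{-1}\B^*\subseteq h^{-1}\B_0^*$, which is b).

For uniqueness, let $\phi$ now be the difference of two functions with properties
a) and b), and write $a=a_{\lambda+i0}$. Then $(H-\lambda)\phi=0$ and
$(A-a)\phi\in\B_0^*$. Green's formula gives
\[
\Re\int_S\bar\phi\,A\phi=\frac tr\,\Im\int_S\bar\phi\,\phi'=0
\qquad\text{for almost every }t.
\]
For large $t$ the function $a$ is real and at least $(\lambda/2)^{1/2}$, so
\[
(\lambda/2)^{1/2}\int_S|\phi|^2\leq\int_Sa|\phi|^2
=-\Re\int_S\bar\phi\,(A-a)\phi.
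\]
By the Cauchy--Schwarz inequality,
$\int_S|\phi|^2\leq(2/\lambda)\int_S|(A-a)\phi|^2$. Hence $\phi\in\B_0^*$, and
$\phi=0$ by Theorem~\ref{Rellich}.
\end{proof}

\end{document}
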